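\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\title{The Dimension of Factor Analysis Models:\\ One Factor at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\corank}{corank}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A factor analysis model consists of the covariance matrices that split into
a positive diagonal matrix and a positive semidefinite matrix of bounded
rank. Drton, Sturmfels and Sullivant showed that its dimension is always the
one predicted by counting parameters. We give a short proof of this theorem
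by induction. Adding one observed variable together with one factor lowers
the codimension by one, unless it is already zero. The reason is that the
matrices of rank one span the space of symmetric matrices. The same
induction step produces the tetrads and the pentad.
\end{abstract}

\section{Introduction}

Factor analysis explains the correlations among $p$ observed variables by
their linear dependence on $m$ hidden factors. The codimension of the
resulting set of covariance matrices tells us whether the model imposes any
equality constraints, and it is the number of degrees of freedom in the
usual test of fit. A count of equations and unknowns that goes back to
\citet{ledermann} predicts the value $\binom{p-m}{2}-m$, or zero if this
number is negative. Such a count needs proof, because the equations might be
dependent.

The prediction is Theorem~2 of \citet{dss}, the basic structural result in
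their study of tetrads, pentads and higher invariants. Their proof brings
the loading matrix into triangular form and writes out the whole Jacobian
matrix of the parametrization. It then constructs a special loading matrix
with entries in $\{0,1\}$, depending on $p$ and $m$, at which two rounds of
row reduction show that the Jacobian has full rank.

The shortest earlier route known to us comes from the work on local
identifiability by \citet{anderson} and \citet{shapiro82,shapiro85}. One
first shows that the symmetric matrices of rank $m$ have the tangent space
$\{A: E^tAE=0\}$ at $\Lambda\Lambda^t$, where the columns of $E$ form a
basis of the kernel of $\Lambda^t$. Modulo this space, the diagonal matrices
become the span of the $p$ rank-one matrices formed from the rows of $E$.
One then transfers genericity from $\Lambda$ to $E$, and proves that $p$
generic rank-one matrices span a space of the largest possible dimension. A
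general form of this reduction is the matroid duality of
\citet[Theorem~1.1]{brakensiek}.

Our proof compares the models for $(p,m)$ and $(p+1,m+1)$. After a change of
variables, their Jacobians differ by an identity block and one further
column $bb^t$, in which the vector $b$ is arbitrary. Nothing has to be known
about the smaller Jacobian except its rank, and the induction starts from
the diagonal matrices. We therefore need no special loading matrix and no
dual configuration. Nor do we need the tangent spaces, or even the
dimension, of the set of matrices of rank $m$.

The ingredients have precedents. The rotation in Proposition~\ref{prop:rec}
is one step of the triangularization used by \citet{anderson} and
\citet{dss}. The change of variables exposes a Schur complement, a familiar
tool in this subject \citep[e.g.][]{bekker}. Adding a vertex while raising
the rank by one is known as coning in rigidity theory \citep{whiteley}. The
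closest statement we know is the suspension lemma for symmetric matrix
completion of \citet[Lemma~6.12]{bernstein}. There the new diagonal entry of
the low-rank matrix is prescribed. Here it is free, and this supplies the
further column. That a general point of a spanning variety gives a new
direction is a standard principle for joins \citep{adlandsvik}, and it also
underlies the last step of the tangent space route. Our contribution is to
combine these ideas into a recursion that gives the entire theorem.

Section~\ref{sec:fa} contains the complete proof. The remaining sections
illustrate the recursion, first on the classical invariants
(Section~\ref{sec:pentad}) and then on models with correlated errors
(Section~\ref{sec:other}).

\section{Factor analysis}
\label{sec:fa}

Let $\SSS^p$ be the space of real symmetric $p\times p$-matrices. For
$p\ge1$ and $m\ge0$, the {\em factor analysis model} is
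\[
F_{p,m}\,=\,\{\Sigma+\Lambda\Lambda^t\,:\,\Sigma>0\text{ diagonal},\;
\Lambda\in\RRR^{p\times m}\}\,\subset\,\SSS^p .
\]
In particular, $F_{p,0}$ is the set of positive diagonal matrices. For any
set $F\subseteq\SSS^p$, we write $F^+\subseteq\SSS^{p+1}$ for the set of all
matrices
\begin{equation}
\label{eq:plus}
\begin{pmatrix}\Psi+uu^t & su\\ su^t & \sigma+s^2\end{pmatrix},
\qquad \Psi\in F,\quad u\in\RRR^p,\quad s\in\RRR,\quad \sigma>0 .
\end{equation}
This operation adds one variable and one factor.

\begin{proposition}
\label{prop:rec}
We have $F_{p+1,m+1}=(F_{p,m})^+$.
\end{proposition}

\begin{proof}
Let $\Lambda\in\RRR^{(p+1)\times(m+1)}$. Multiplying $\Lambda$ on the right
by an orthogonal matrix does not change $\Lambda\Lambda^t$, so we may take
its last row to be $(0,\dots,0,s)$. Then
\[
\Lambda=\begin{pmatrix}K&u\\0&s\end{pmatrix}
\quad\text{and}\quad
\Lambda\Lambda^t=\begin{pmatrix}KK^t+uu^t&su\\ su^t&s^2\end{pmatrix},
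\]
with $K\in\RRR^{p\times m}$, $u$ and $s$ arbitrary. Adding a positive
diagonal matrix gives exactly the matrices (\ref{eq:plus}) with
$\Psi\in F_{p,m}$.
\end{proof}

By a {\em model} we mean the image $F$ of a polynomial map
$\phi:\Theta\to\SSS^p$, where $\Theta\subseteq\RRR^n$ is open and non-empty.
We regard the columns of its Jacobian matrix $J(\theta)$ as elements of
$\SSS^p$. As in \citet{dss}, $\dim(F)$ is the largest rank of $J(\theta)$.
Thus $\codim(F)=\binom{p+1}{2}-\dim(F)$ is the smallest {\em corank} of
$J(\theta)$, the corank being the number of rows minus the rank.

We recall two standard properties of this definition. The largest rank is
attained on a dense subset of $\Theta$, because the minors of $J(\theta)$
are polynomials. It also depends only on $F$ and not on $\phi$. Indeed, real
polynomials are algebraically independent if and only if their gradients are
linearly independent at some point \citep[see e.g.][]{ehrenborg}, so
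$\dim(F)$ is the largest number of matrix entries that satisfy no non-zero
polynomial relation on $F$.

\begin{proposition}
\label{prop:drop}
Every model $F\subseteq\SSS^p$ satisfies
$\,\codim(F^+)=\max\{\codim(F)-1,\,0\}$.
\end{proposition}

\begin{proof}
We parametrize $F^+$ by setting $\Psi=\phi(\theta)$ in (\ref{eq:plus}). By
density we may assume $s\ne0$. For either sign of $s$, the substitution
\[
\tau=1/s^2,\qquad b=su,\qquad a=\sigma+s^2
\]
is a diffeomorphism onto the open set where $\tau>0$, $a>1/\tau$, and
$b\in\RRR^p$ is arbitrary. In the coordinates $\theta,\tau,(b,a)$, the
parametrization and its Jacobian are
\begin{equation}
\label{eq:new}
\begin{pmatrix}\phi(\theta)+\tau\,bb^t & b\\ b^t & a\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}J(\theta) & bb^t & *\\ 0&0&I_{p+1}\end{pmatrix}.
\end{equation}
In the Jacobian, $bb^t\in\SSS^p$ is a single column, and the last $p+1$ rows
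belong to the entries $b$ and $a$. The identity block shows that
\[
\codim(F^+)\,=\,\min_{\theta,\,b}\;\corank\bigl(\,J(\theta)\mid bb^t\,\bigr).
\]
Appending a column lowers the corank by zero or one. This gives the
inequality ``$\ge$'', and it settles the case $\codim(F)=0$. Otherwise,
choose $\theta$ with $\corank J(\theta)=\codim(F)>0$. The columns of
$J(\theta)$ span a proper subspace of $\SSS^p$, whereas the matrices $bb^t$
span all of $\SSS^p$ by the spectral theorem. Hence some $bb^t$ lies outside
that subspace and lowers the corank by one.
\end{proof}

We can now prove Theorem~2 of \citet{dss}. We make explicit the range
$m\le p$, which is tacit in their formulas.

\begin{theorem}
\label{thm:dim}
For $m\le p$, we have
\[
\codim(F_{p,m})=\max\left\{\binom{p-m}{2}-m,\,0\right\},
\]
\[
\dim(F_{p,m})=\min\left\{p(m+1)-\binom m2,\,\binom{p+1}{2}\right\}.
\]
For $m\ge p$ the codimension is zero. In all cases, $\codim(F_{p,m})>0$
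exactly when
\begin{equation}
\label{eq:bound}
p\,\ge\,\left\lfloor m+\tfrac12\sqrt{8m+1}+\tfrac12\right\rfloor+1 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $k=p-m\ge1$. The diagonal model $F_{k,0}$ has codimension
$\binom k2$. By Propositions~\ref{prop:rec} and~\ref{prop:drop}, each of the
$m$ steps in the sequence
\[
F_{k,0},\quad F_{k+1,1},\quad\dots,\quad F_{k+m,m}=F_{p,m}
\]
lowers the codimension by one, until it reaches zero and stays there. This
is the first formula. The second follows from the identity
$\binom{p+1}{2}-\binom{p-m}{2}+m=p(m+1)-\binom m2$. The inequality
$\binom k2>m$ says that $2k-1>\sqrt{8m+1}$, which is (\ref{eq:bound}).

If $m\ge p$, then $F_{p,m}$ contains every positive definite matrix
$\Psi=\varepsilon I_p+(\Psi-\varepsilon I_p)$, as we see by taking
$\varepsilon>0$ small. So the codimension is zero. This agrees with both
formulas when $m=p$, and (\ref{eq:bound}) fails as it should.
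\end{proof}

\section{Tetrads and pentads}
\label{sec:pentad}

The recursion runs along the diagonals of Table~1 in \citet{dss}. For
instance, the models $F_{3,0}$, $F_{4,1}$, $F_{5,2}$, $F_{6,3}$ have
codimensions $3,2,1,0$. By (\ref{eq:new}), eliminating the single unknown
$\tau$ turns equations for one model into equations for the next. It is
enough to verify such equations for $s\ne0$, by continuity.

\begin{example}[$p=4$, $m=1$]
The off-diagonal entries vanish on $F_{3,0}$. For $\Psi\in F_{4,1}$ written
as in (\ref{eq:new}), this means that $\psi_{ij}=\tau\psi_{i4}\psi_{j4}$ for
$i<j\le3$. We obtain the tetrad equations
\begin{equation}
\label{eq:tetrad}
\psi_{12}\psi_{34}\,=\,\psi_{13}\psi_{24}\,=\,\psi_{14}\psi_{23},
\end{equation}
since each product equals $\tau\psi_{14}\psi_{24}\psi_{34}$.
\end{example}

\begin{example}[$p=5$, $m=2$]
For $\Psi\in F_{5,2}$ written as in (\ref{eq:new}), the $4\times4$-matrix
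with entries $\psi_{ij}-\tau\psi_{i5}\psi_{j5}$ lies in $F_{4,1}$ and so
satisfies (\ref{eq:tetrad}). The three products have the same term in
$\tau^2$. Cancelling it leaves a linear relation among the columns of
\[
\begin{pmatrix}
1&\psi_{12}\psi_{34}&\psi_{12}\psi_{35}\psi_{45}+\psi_{34}\psi_{15}\psi_{25}\\
1&\psi_{13}\psi_{24}&\psi_{13}\psi_{25}\psi_{45}+\psi_{24}\psi_{15}\psi_{35}\\
1&\psi_{14}\psi_{23}&\psi_{14}\psi_{25}\psi_{35}+\psi_{23}\psi_{15}\psi_{45}
\end{pmatrix}.
\]
Hence the determinant of this matrix vanishes on $F_{5,2}$. It is a quintic
with twelve terms, and up to sign it is the pentad of \citet{kelley}.
\end{example}

\section{Other Gaussian models}
\label{sec:other}

Since Proposition~\ref{prop:drop} holds for every model, the induction need
not start from diagonal matrices. The errors of $p-m$ of the variables may
have any polynomially parametrized covariance structure.

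\begin{corollary}
Let $F\subseteq\SSS^k$ be a model of codimension $c$. Then
\[
G_m=\left\{\begin{pmatrix}\Psi&0\\0&\Sigma\end{pmatrix}+\Lambda\Lambda^t\,:\,
\Psi\in F,\;\Sigma\in\SSS^m\text{ positive diagonal},\;
\Lambda\in\RRR^{(k+m)\times m}\right\}
\]
has codimension $\max\{c-m,0\}$.
\end{corollary}

\begin{proof}
We have $G_0=F$, and the proof of Proposition~\ref{prop:rec} gives
$G_{m+1}=(G_m)^+$. Now apply Proposition~\ref{prop:drop} $m$ times.
\end{proof}

The argument does depend on each new factor being allowed to load on all
earlier variables. If some loadings are forced to vanish, then $b$ is
confined to a coordinate subspace and the matrices $bb^t$ no longer span
$\SSS^p$. Such sparse models can indeed have less than the expected
dimension \citep{sparse}. A natural next step is to determine for which
patterns of zeros the column $bb^t$ still raises the rank.

\end{document}
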